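\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\operatorname{E}}
\allowdisplaybreaks

\begin{document}
\title{Sequential change point tests based on U-statistics: arbitrary weights, sharp moment and mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirch and Stoehr derived the null limit of open-end CUSUM, modified MOSUM and Page monitoring schemes built from two-sample $U$-statistics. We determine when this limit is valid. It holds for every continuous weight function, and a series test decides whether it is finite. For independent data we give a necessary and sufficient condition on the kernel $h$, which is met whenever $t^{4/3}P(|h|>t)\to0$. For absolutely regular time series we need neither a rate for the $\beta$-mixing coefficients nor continuity of the kernel: a square integrable kernel and the Doukhan--Massart--Rio condition for its two projections suffice. If $\sum k^{a-1}\alpha(k)<\infty$, moments of order $4a/(3a-1)$ are enough. Counterexamples show that this exponent and the tail condition are optimal and that absolute regularity cannot be dropped.
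\end{abstract}

\section{Introduction}
An a-posteriori change point test sees the whole sample in advance, while a sequential test has to decide after every new observation. In the sequential setting of \cite{Chu}, a historic sample without a change serves to control the asymptotic probability of ever raising a false alarm. The weight functions in common use go back to \cite{Hor}, and schemes that concentrate on recent observations were proposed in \cite{Chen} and \cite{Fremdt}. Kirch and Stoehr \cite{KS} carried these procedures over to two-sample $U$-statistics, building on the a-posteriori tests of \cite{Dehl}.

The main theorem of \cite{KS} gives the null limit for weights that are $O(t^{-\gamma})$ at zero with $\gamma<1/2$. Its assumptions are verified there in two cases. The first is independent data with a square integrable kernel whose projections have more than two moments. The second is a bounded 1-continuous kernel applied to a functional of an absolutely regular process, under a condition that includes $\sum k^2\beta(k)<\infty$.

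The closest sharper result concerns the a-posteriori problem for independent data. For symmetric and antisymmetric kernels, \cite{CSW} obtain the limit under $\E|h|^{4/3}<\infty$ for all locally monotone weights that pass the integral test of \cite{CCHM}. Both the exponent $4/3$ and this type of test are thus known in that setting. For absolutely regular data, the two-sample results of \cite{DGS} assume $\sum k\beta(k)<\infty$. The recent functional limit theorems for one-sample $U$-statistics assume $k^2\beta(k)\to0$ \cite{Gir1} or $\sum k\beta(k)<\infty$ \cite{Gir2}, together with moments of the kernel under the joint laws of the observations. Weights with $\gamma\ge1/2$ lead after renormalization to limits of another type \cite{DVW,GRT}, and so do degenerate kernels \cite{BHT1,BHT2}. We do not study those limits.

In this paper we remove the growth conditions on the weight function from the theorem of \cite{KS}, and we characterize the kernels for which it holds with independent data. For absolutely regular data and square integrable kernels we prove it under the mixing condition that is already needed for the linear terms. For functionals of absolutely regular processes we remove the factor $k^2$ from the summability condition.

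\subsection{Change point problem and monitoring statistics}
After a historic sample $X_1,\ldots,X_m$, the observations $X_{m+1},X_{m+2},\ldots$ arrive one at a time. We work throughout under the null hypothesis that $X_i=Y_i$ for all $i$, where $\{Y_i\}_{i\in\mathbb Z}$ is strictly stationary with values in a Polish space and marginal law $F$. Let $Y,Y'$ be independent with law $F$, and let $h$ be a measurable real kernel with $\E|h(Y,Y')|<\infty$. Put $\theta=\E h(Y,Y')$ and
\[
\Gamma(m,k)=\frac1m\sum_{i=1}^m\sum_{j=m+1}^{m+k}(h(X_i,X_j)-\theta).
\]

\subsection{Examples}
The standard examples are the difference-of-means kernel $x-y$ and the Wilcoxon kernel $1_{\{x<y\}}$. Every antisymmetric kernel has $\theta=0$ and can be used without knowing $F$. Examples are $\operatorname{sign}(y-x)$, also in the presence of ties, and $\operatorname{sign}(y-x)|y-x|^{-c}$. If $F$ has a bounded density, the latter kernel satisfies the tail condition \eqref{tail} below for $0<c<3/4$, but it is square integrable only for $c<1/2$.

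\subsection{Monitoring schemes}
Fix $b\in(0,1)$. The CUSUM, modified MOSUM and Page-CUSUM statistics are
\begin{gather*}
\Psi_1(m,k)=\Gamma(m,k),\qquad \Psi_2(m,k)=\Gamma(m,k)-\Gamma(m,\lfloor kb\rfloor),\\
\Psi_3(m,k)=\max_{0\le l\le k}|\Gamma(m,k)-\Gamma(m,l)|.
\end{gather*}
Monitoring stops when $w(m,k)|\Psi_j(m,k)|$ first exceeds a critical value, where $w$ is a weight function. The probability of a false alarm is therefore determined by
\[
D_{m,j}=\sup_{k\ge1}w(m,k)|\Psi_j(m,k)|.
\]

Section~\ref{sec.null} contains the limit theorem, Section~\ref{sec.reg} verifies its assumptions, and Section~\ref{sec.opt} gives the counterexamples. All proofs are in the appendix.

\section{Asymptotics}
Theorems~\ref{th.null} and~\ref{th.reg} together form our main result.

\subsection{Asymptotics under the null hypothesis}\label{sec.null}
Hoeffding's decomposition reads $h(x,y)=\theta+h_1(x)+h_2(y)+r(x,y)$ with $h_1(x)=\E h(x,Y)-\theta$ and $h_2(y)=\E h(Y,y)-\theta$. The projections are set to zero on the null sets where they are undefined. Thus
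\[
\Gamma(m,k)=\sum_{j=1}^{k}h_2(Y_{m+j})+\frac{k}{\sqrt m}A_m+R(m,k),
\]
where
\[
A_m=\frac1{\sqrt m}\sum_{i=1}^mh_1(Y_i),\qquad R(m,k)=\frac1m\sum_{i=1}^m\sum_{j=1}^kr(Y_i,Y_{m+j}).
\]
We consider the non-degenerate case throughout, in which $\sigma_j^2=\sum_{i\in\mathbb Z}\Cov(h_j(Y_0),h_j(Y_i))$ lies in $(0,\infty)$ for $j=1,2$.

\begin{assumption}\label{ass.w}
$w(m,k)=m^{-1/2}\rho(k/m)1_{\{k>l_m\}}$, where $0\le l_m=o(m)$ and $\rho:(0,\infty)\to[0,\infty)$ is continuous.
\end{assumption}

Let $\rho_n$ be the maximum of $\rho$ on $[2^{-n-1},2^{-n}]$. We call $\rho$ \emph{admissible} if
\begin{equation}\label{adm}
\sup_{t\ge1}t\rho(t)<\infty\qquad\text{and}\qquad\sum_{n\ge0}\exp(-c\,2^n/\rho_n^2)<\infty\quad\text{for some }c>0,
\end{equation}
where terms with $\rho_n=0$ vanish. The series is a dyadic form of the integral test of \cite{CCHM}, and it requires no monotonicity. All weights of \cite{KS} are admissible. So is the iterated logarithm weight
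\[
\rho(t)=\Big(t(1+t)\log\log\big(e^e(1+t)/t\big)\Big)^{-1/2},
\]
which grows faster at zero than any of them.

A sequence with partial sums $S_k$ is called \emph{$\sigma$-embeddable} if the following holds for every $\eta>0$. On an extension of the probability space there are standard Wiener processes $W,W'$, not necessarily independent, and random variables $T_k,T_k'\ge0$ such that
\begin{equation}\label{emb}
\limsup_{k\to\infty}\left(\Big|\frac{T_k}k-\sigma^2\Big|+\frac{T_k'}k+\frac{|S_k-W(T_k)-W'(T_k')|}{\sqrt k}\right)\le\eta\quad\text{a.s.}
\end{equation}
Let $W_1,W_2$ be independent standard Wiener processes.

\begin{assumption}\label{ass.y}
As $m\to\infty$:
\begin{itemize}
\item[(i)] $\sup_{k\ge1}m^{-1/2}\rho(k/m)\max_{l\le k}|R(m,l)|\stackrel P\to0$ for every admissible $\rho$.
\item[(ii)] For every $T>0$, the pair $\big(A_m,\{m^{-1/2}\sum_{j\le mt}h_2(Y_{m+j})\}_{0\le t\le T}\big)$ converges in distribution to $\big(\sigma_1W_1(1),\{\sigma_2W_2(t)\}_{0\le t\le T}\big)$.
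\item[(iii)] The sequence $\{h_2(Y_j)\}_{j\ge1}$ is $\sigma_2$-embeddable.
\end{itemize}
\end{assumption}

Part (iii) takes the place of the H\'ajek--R\'enyi inequalities in \cite{KS}. It follows from any strong invariance principle with error $o(\sqrt k)$, but we shall obtain it under conditions that provide no such rate.

Put $G(t)=\sigma_2W_2(t)+t\sigma_1W_1(1)$ and, for a path $x$,
\[
\psi_1x(t)=|x(t)|,\qquad\psi_2x(t)=|x(t)-x(bt)|,\qquad\psi_3x(t)=\sup_{0\le s\le t}|x(t)-x(s)|.
\]

\begin{theorem}\label{th.null}
Under Assumptions~\ref{ass.w} and~\ref{ass.y}, for $j=1,2,3$,
\[
D_{m,j}\stackrel{\mathcal D}{\longrightarrow}L_j:=\sup_{t>0}\rho(t)\,\psi_jG(t)\qquad\text{in }[0,\infty].
\]
If $\rho$ is admissible, then $L_j<\infty$ a.s. Otherwise $L_j=\infty$ a.s., so that every fixed critical value gives a false alarm with probability tending to one.
\end{theorem}

If $\sigma_1=\sigma_2$, as for antisymmetric kernels, division by a consistent estimator gives a pivotal limit.

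\subsection{Regularity assumptions}\label{sec.reg}
For $k\ge1$, let $\alpha(k)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\sigma(Y_i,i\le0)$ and $B\in\sigma(Y_i,i\ge k)$. Let $\beta(k)$ be the total variation distance between the joint law of $\{Y_i\}_{i\le0}$ and $\{Y_i\}_{i\ge k}$ and the product of their laws. Set $\alpha(0)=\beta(0)=1$. Then $\alpha(k)\le\beta(k)$, and the sequence is absolutely regular if $\beta(k)\to0$. We write $Q_\xi(u)=\inf\{t\ge0:P(|\xi|>t)\le u\}$.

A real sequence $Y_i=f(\{Z_{i+n}\}_{n\in\mathbb Z})$ is a 1-approximating functional of a stationary process $\{Z_i\}$, with constants $a_l>0$, if $\E|Y_0-\E(Y_0|Z_{-l},\ldots,Z_l)|\le a_l$. Call a pair regular if its law is $F\otimes F$ or that of some $(Y_0,Y_k)$. The kernel is 1-continuous with modulus $\Phi$ if
\[
\E|h(U',V)-h(U,V)|1_{\{|U-U'|<\epsilon\}}\le\Phi(\epsilon),\qquad \E|h(U,V')-h(U,V)|1_{\{|V-V'|<\epsilon\}}\le\Phi(\epsilon)
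\]
for all $\epsilon>0$, all regular pairs $(U,V)$ and all $U',V'$ with law $F$; see \cite{BBD,Dehl}.

\begin{theorem}\label{th.reg}
\begin{itemize}
\item[a)] Let $\{Y_i\}$ be i.i.d.\ and put $r_m(y)=m^{-1}\sum_{i=1}^mr(Y_i,y)$. The conclusion of Theorem~\ref{th.null} holds for all weight functions if and only if
\begin{equation}\label{crit}
\Xi_m:=\int\min\big(r_m(y)^2,\sqrt m\,|r_m(y)|\big)\,dF(y)\stackrel P\longrightarrow0,
\end{equation}
and this is also equivalent to Assumption~\ref{ass.y}. A sufficient condition is
\begin{equation}\label{tail}
t^{4/3}P(|h(Y,Y')|>t)\to0\qquad(t\to\infty).
\end{equation}
\item[b)] Let $\{Y_i\}$ be absolutely regular with
\begin{equation}\label{dmr}
\sum_{k\ge0}\int_0^{\alpha(k)}Q^2_{h_j(Y)}(u)\,du<\infty,\qquad j=1,2.
\end{equation}
Then Assumption~\ref{ass.y} holds if $\E h^2(Y,Y')<\infty$. More generally, it holds if for some $a\ge1$
\begin{equation}\label{mom}
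\sum_{k\ge1}k^{a-1}\alpha(k)<\infty\qquad\text{and}\qquad\E|h(Y,Y')|^{4a/(3a-1)}<\infty.
\end{equation}
\item[c)] Let $\{Y_i\}$ be a 1-approximating functional of a process with coefficients $\beta(k)$, and let $h$ be bounded and 1-continuous. Then Assumption~\ref{ass.y} holds if
\[
\sum_{k\ge1}\big(\beta(k)+\sqrt{a_k}+\Phi(\sqrt{a_k})\big)<\infty.
\]
\end{itemize}
\end{theorem}

Parts a) and c) contain both cases of Lemma~1 in \cite{KS}. Condition \eqref{dmr} is that of Doukhan, Massart and Rio \cite{DMR}. It is essentially the weakest condition on $\alpha$ and $Q$ that gives the central limit theorem for partial sums \cite{DMR,Brad}. Since $h_2\neq0$, it implies $\sum\alpha(k)<\infty$, so the first claim of b) is the case $a=1$ of the second.

In b) nothing is assumed about $h(Y_i,Y_j)$ for dependent pairs, and $\beta(k)$ may tend to zero arbitrarily slowly. In particular, every bounded measurable kernel is covered when $\sum\beta(k)<\infty$.

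\subsection{Optimality of the assumptions}\label{sec.opt}
\begin{theorem}\label{th.opt}
In each of the following cases there are a stationary sequence and a kernel with $|h_1|=|h_2|=1$ $F$-a.e.\ and $\sigma_1=\sigma_2=1$ for which the conclusion of Theorem~\ref{th.null} fails.
\begin{itemize}
\item[a)] The sequence is i.i.d., and $r(Y,Y')$ has an arbitrary prescribed symmetric integrable law that violates the tail condition in \eqref{tail}.
\item[b)] $\sum k^{a-1}\beta(k)<\infty$ and $\E|h(Y,Y')|^p<\infty$, for arbitrary prescribed $a\ge1$ and $1\le p<4a/(3a-1)$.
\item[c)] $\alpha(k)\le2^{-k}$ and $h$ is bounded.
\end{itemize}
\end{theorem}

For dependent data, \eqref{mom} is thus optimal on the scale of moments. Unlike \eqref{crit}, it is not a characterization of individual kernels.

\appendix
\section{Proofs}
The letter $C$ denotes constants that may change from line to line. We begin with two lemmas on the weight function. For $0<\eta\le2$ let
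\[
\omega_\eta(W;t)=\sup\{|W(u)-W(u')|:0\le u,u'\le2t,\ |u-u'|\le\eta t\},\qquad\Omega_\eta(W)=\sup_{t>0}\rho(t)\omega_\eta(W;t).
\]

\begin{lemma}\label{lem.w}
Let $W$ be a standard Wiener process.
\begin{itemize}
\item[a)] If $\rho$ is admissible, then $\rho(t)(\sqrt t+t)$ is bounded and $\sup_km^{-1/2}\rho(k/m)\to0$. Almost surely, $\Omega_2(W)<\infty$, $L_j<\infty$, and $\Omega_\eta(W)\to0$ as $\eta\to0$.
\item[b)] If $\rho$ is not admissible, then $L_j=\infty$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
a) By \eqref{adm}, $\sqrt t\rho(t)\to0$ as $t\to0$, which gives the first two claims. Covering $[0,2t]$ by overlapping intervals of length $2\eta t$ and using the reflection principle, we get
\[
P(\omega_\eta(W;t)>y)\le C_\eta\exp(-y^2/(16\eta t)).
\]
Take $t=2^{-n}$ and $y=4\sqrt{c\eta}/\rho_n$. By the Borel--Cantelli lemma,
\[
\limsup_{t\to0}\rho(t)\omega_\eta(W;t)\le4\sqrt{c\eta}\quad\text{a.s.}
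\]
Moreover, $\rho(t)\omega_2(W;t)\to0$ a.s.\ as $t\to\infty$, because $W(t)/t\to0$. As $\omega_\eta$ is monotone in $\eta$ and $W$ is locally uniformly continuous, the claims on $\Omega_\eta$ follow. Finally, $L_j\le\sigma_2\Omega_2(W_2)+\sigma_1|W_1(1)|\sup_tt\rho(t)$.

b) Suppose $P(L_j<\infty)>0$. As $t\to\infty$, $\psi_jG(t)/t$ converges a.s.\ to a positive multiple of $|W_1(1)|$. Hence $\sup_{t\ge1}t\rho(t)<\infty$.

Choose $t_n\in[2^{-n-1},2^{-n}]$ with $\rho(t_n)=\rho_n$. By the Cameron--Martin theorem, $G$ and $\sigma_2W$ have equivalent laws on $[0,1]$. So for some $x>0$ the event $\{\rho_n\psi_jW(t_n)\le x\text{ for all }n\}$ has positive probability. Let
\[
p_n=P(\rho_n|W(t_n)-W(bt_n)|>x).
\]
Given $W$ on $[0,bt_n]$, the probability of $\rho_n\psi_jW(t_n)\le x$ is at most $1-p_n$. This is clear for $j=2$. For $j=1,3$ we have $\psi_jW(t_n)\ge|W(t_n)|$, and shifting a centered normal law reduces the mass of a symmetric interval.

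If $2^{1-d}\le b$, then $t_{n+d}\le bt_n$. Successive conditioning shows that $\prod(1-p_n)>0$ along each residue class modulo $d$, so $\sum p_n<\infty$. Since $p_n\ge C^{-1}\exp(-2^{n+1}x^2/((1-b)\rho_n^2))$, the weight is admissible.
\end{proof}

\begin{lemma}\label{lem.approx}
Let $S_k$ be the partial sums of a $\sigma$-embeddable sequence, $\sigma>0$, and let $\rho$ be admissible. Then there are standard Wiener processes $B_m$, on extensions of the probability space, with
\[
\sup_{k\ge1}\rho(k/m)\sup_{s\le k/m}\big|m^{-1/2}S_{\lfloor ms\rfloor}-\sigma B_m(s)\big|\stackrel P\to0.
\]
\end{lemma}

\begin{proof}
By scaling let $\sigma=1$. Fix $\eta\le1/2$. By \eqref{emb} there is a finite random variable $\zeta$ such that, for all $k\ge1$,
\[
\sup_{s\le k}|S_{\lfloor s\rfloor}-W(s)|\le2\omega_{2\eta}(W;k)+\omega_{2\eta}(W';k)+2\eta\sqrt k+\zeta.
\]
Put $B_m(s)=m^{-1/2}W(ms)$ and $B'_m(s)=m^{-1/2}W'(ms)$. The expression in the lemma is at most
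\[
2\Omega_{2\eta}(B_m)+\Omega_{2\eta}(B_m')+2\eta\sup_t\sqrt t\rho(t)+\zeta\sup_km^{-1/2}\rho(k/m).
\]
The last term tends to zero. The laws of the other terms do not depend on $m$, and these terms tend to zero in probability as $\eta\to0$ by Lemma~\ref{lem.w}. It remains to let $\eta=\eta_m$ tend to zero slowly enough.
\end{proof}

\subsection{Proofs of Section~\ref{sec.null}}
\begin{proof}[Proof of Theorem~\ref{th.null}]
Let $\rho$ be admissible. Then so is $\rho(t)+(1+t)^{-1}$. Apply Lemma~\ref{lem.approx} with this weight to $\{h_2(Y_{m+j})\}_{j\ge1}$, whose law does not depend on $m$. By Assumption~\ref{ass.y}(ii), $(A_m,B_m)$ converges in distribution to $(\sigma_1W_1(1),W_2)$ in $\mathbb R\times C[0,T]$ for each $T$.

For $z\in\mathbb R$, a continuous path $x$ and a set $I\subset(0,\infty)$, define
\[
\Theta_I(z,x)=\sup_{t\in I}\rho(t)\,\psi_j(\sigma_2x+z\,\mathrm{id})(t),\qquad\Theta=\Theta_{(0,\infty)}.
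\]
We have $m^{-1/2}|\Psi_j(m,k)|=\psi_jG_m(k/m)$ for $G_m(s)=m^{-1/2}\Gamma(m,\lfloor ms\rfloor)$, and $|\psi_jx(t)-\psi_jy(t)|\le2\sup_{s\le t}|x(s)-y(s)|$. Hence Assumption~\ref{ass.y}(i) and Lemmas~\ref{lem.w} and~\ref{lem.approx} give
\[
D_{m,j}=\Theta_{I_m}(A_m,B_m)+o_P(1),\qquad I_m=\{k/m:k>l_m\}.
\]

For Wiener-almost every $x$, the value $\Theta(z,x)$ is finite and is the supremum of a continuous function of $t$. So $\Theta_{I_m}(z,x)$ converges to it as $m\to\infty$, and $\Theta_{[1/T,T]}(z,x)$ converges to it as $T\to\infty$. All these functions are Lipschitz in $z$ with constant $\sup_tt\rho(t)$, so both convergences are locally uniform in $z$. Since $A_m$ is tight and the law of $B_m$ does not depend on $m$, it follows that
\[
\lim_{T\to\infty}\limsup_{m\to\infty}P\big(|D_{m,j}-\Theta_{[1/T,T]}(A_m,B_m)|>\epsilon\big)=0\qquad\text{for all }\epsilon>0.
\]
The functional $\Theta_{[1/T,T]}$ is continuous, and $\Theta_{[1/T,T]}(\sigma_1W_1(1),W_2)\uparrow L_j$. This proves the convergence.

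If $\rho$ is not admissible, choose continuous weights $\rho^{(n)}\uparrow\rho$ with compact support in $(0,\infty)$. They are admissible, and their limits satisfy $L_j^{(n)}\uparrow L_j=\infty$ by Lemma~\ref{lem.w}. Thus $\liminf_mP(D_{m,j}>x)\ge\sup_nP(L_j^{(n)}>x)=1$ for every $x$.
\end{proof}

\subsection{Proofs of Section~\ref{sec.reg}}
We use the following published results. In (T3)--(T5) the probability space is extended if necessary.
\begin{itemize}
\item[(T1)] \cite[Lemma 2]{MPU}; the real case is due to Rio. If $\xi,\zeta$ are square integrable random vectors in $\mathbb R^n$ with strong mixing coefficient $\alpha$, then
\[
|\E\langle\xi,\zeta\rangle-\langle\E\xi,\E\zeta\rangle|\le18\int_0^\alpha Q_{\|\xi\|}Q_{\|\zeta\|}\,du.
\]
\item[(T2)] \cite[Proposition 1]{DR}. If $\xi_i=f(Y_i)$ is centered and square integrable and $\mathcal F_0=\sigma(Y_i,i\le0)$, then
\[
\E\max_{l\le n}(\xi_1+\dots+\xi_l)^2\le24n\sum_{k\ge0}\E|\xi_0\E(\xi_k|\mathcal F_0)|.
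\]
\item[(T3)] \cite[Lemma 5.2]{RioB}. If $|\xi|\le M$ and $\mathcal A$ is a $\sigma$-field, there is a copy $\xi^*$ of $\xi$ that is independent of $\mathcal A$ and satisfies $\E|\xi-\xi^*|\le4M\alpha(\mathcal A,\sigma(\xi))$. It is measurable with respect to $\mathcal A$, $\xi$ and an independent uniform variable.
\item[(T4)] \cite{Berbee}. For random vectors $\xi,\zeta$ there is a copy $\zeta^*$ of $\zeta$, independent of $\xi$, with $P(\zeta\neq\zeta^*)=\beta(\sigma(\xi),\sigma(\zeta))$.
\item[(T5)] Skorokhod's embedding. The partial sums of independent, centered, square integrable $U_s$ can be written as $W(\tau_1+\dots+\tau_s)$, with independent $\tau_s\ge0$ such that $\E\tau_s=\E U_s^2$ and $\E\tau_s^2\le C\E U_s^4$. If the $U_s$ are i.i.d., so are the $\tau_s$.
\end{itemize}

The next lemma is what allows us to treat the two arguments of the kernel one after the other. For variances and $\beta$-mixing coefficients it is due to Delyon and Viennet; see \cite{Vie}. We obtain it for maxima and $\alpha$-mixing coefficients by the minimax argument familiar from the Grothendieck--Pietsch domination theorem.

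\begin{lemma}\label{lem.kappa}
If $\sum k^{a-1}\alpha(k)<\infty$ for some $a\ge1$, there is a function $\kappa\ge1$ in $L^a(F)$ such that, for all $n$ and all $f\in L^1(F)$,
\[
\E\max_{l\le n}\Big(\sum_{i=1}^l\big(f(Y_i)-\E f(Y)\big)\Big)^2\le Cn\int\kappa f^2\,dF.
\]
For independent data, $\kappa=1$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. For centered $f\in L^2(F)$,
\[
\gamma(f):=\E|f(Y_0)\E(f(Y_k)|\mathcal F_0)|=\Cov(\varepsilon_ff(Y_0),f(Y_k))
\]
for some $\mathcal F_0$-measurable sign $\varepsilon_f$. The set $\mathcal K=\{g:0\le g\le1,\ \int g\,dF\le\alpha(k)\}$ is convex and weak-$*$ compact in $L^\infty(F)$.

Let $f_1,\ldots,f_n$ be centered, let $p_1,\ldots,p_n$ be probability weights, and put $\varphi=\sum p_lf_l^2$. Applying (T1) to the vectors $(\sqrt{p_l}\,\varepsilon_{f_l}f_l(Y_0))_l$ and $(\sqrt{p_l}f_l(Y_k))_l$ gives
\[
\sum_lp_l\gamma(f_l)\le18\int_0^{\alpha(k)}Q_{\varphi(Y)}\,du=18\max_{g\in\mathcal K}\sum_lp_l\int gf_l^2\,dF.
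\]
By the minimax theorem, a single $g\in\mathcal K$ satisfies $\gamma(f_l)\le18\int gf_l^2\,dF$ for all $l\le n$. By compactness, a single $g_k\in\mathcal K$ does so for all centered $f\in L^2(F)$.

Put $\kappa=1+\sum_{k\ge1}g_k$. Since $0\le g_k\le1$, we have $(\sum g_k)^a\le a\sum k^{a-1}g_k$, so $\kappa\in L^a(F)$. For centered $f$ the inequality now follows from (T2). For general $f$, use $\int\kappa(f-\E f(Y))^2dF\le2(1+\int\kappa\,dF)\int\kappa f^2dF$.
\end{proof}

For functionals we use a variant of the coupling in \cite{BBD}. In the situation of Theorem~\ref{th.reg}\,c), put
\[
\delta(n)=\beta(\lfloor n/3\rfloor)+\min_{0\le l\le n/3}\big(\sqrt{a_l}+\Phi(\sqrt{a_l})\big).
\]
This sequence is nonincreasing and summable, so $n\delta(n)\to0$.

\begin{lemma}\label{lem.coup}
In the situation of Theorem~\ref{th.reg}\,c), let $I,J$ be finite sets with $\min J-\max I\ge n\ge1$. There are mutually independent copies $(Y_i')_{i\in I}$ of $(Y_i)_{i\in I}$ and $(Y_i')_{i\in J}$ of $(Y_i)_{i\in J}$ such that, for $g\in\{h_1,h_2\}$ and $i,j\in I\cup J$,
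\[
\E|g(Y_i)-g(Y_i')|\le C\delta(n),\qquad\E|r(Y_i,Y_j)-r(Y_i',Y_j')|\le C\delta(n)\quad(i<j).
\]
\end{lemma}

\begin{proof}
Let $l$ attain the minimum in $\delta(n)$. Using an independent uniform variable, draw $(\tilde Y_i)_{i\in I}$ from the conditional law of $(Y_i)_{i\in I}$ given $Z_s$, $\min I-l\le s\le\max I+l$. Do the same for $J$. Both $Y_i$ and $\tilde Y_i$ are within $L^1$-distance $a_l$ of $\E(Y_i|Z_{i-l},\ldots,Z_{i+l})$. The two new vectors have $\beta$-coefficient at most $\beta(\lfloor n/3\rfloor)$. By (T4) we obtain independent vectors with
\[
P(|Y_i-Y_i'|\ge\sqrt{a_l})\le2\sqrt{a_l}+\beta(\lfloor n/3\rfloor).
\]
The pairs $(Y_i,Y_j)$ and $(Y'_i,Y'_j)$ are regular. Comparing both with $(Y_i',Y_j)$ and using boundedness and 1-continuity gives $\E|h(Y_i,Y_j)-h(Y_i',Y_j')|\le C\delta(n)$. Taking the other argument independent gives the bound for $h_1$ and $h_2$, and the bound for $r$ follows.
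\end{proof}

The truncation in the following proof is the one Rio used for the law of the iterated logarithm \cite{Rio95}.

\begin{lemma}\label{lem.emb}
Under the assumptions of Theorem~\ref{th.reg}\,b) or c), $\{h_j(Y_i)\}_{i\ge1}$ is $\sigma_j$-embeddable for $j=1,2$. The same holds for independent data.
\end{lemma}

\begin{proof}
For independent data this follows from (T5) and the law of large numbers. Consider b), with $\xi_i=h_j(Y_i)$, $\sigma=\sigma_j$ and partial sums $S_k$. Put
\[
Q=\max(1,Q_{\xi_0}),\qquad N(u)=\min\{k\ge0:\alpha(k)\le u\},\qquad\Lambda=NQ.
\]
These functions are nonincreasing and right-continuous on $(0,1)$, and $\int_0^1NQ^2\,du<\infty$ by \eqref{dmr}. By (T1), $\Var(S_\ell)/\ell\to\sigma^2$. Fix $\eta\in(0,1)$ and an integer $K\ge1/\eta$ such that $|\Var(S_\ell)/\ell-\sigma^2|\le\eta$ for all $\ell\ge K-1$.

\emph{Truncation and blocks.} Let $n$ run through the sufficiently large powers of two. Put
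\[
\lambda_n=\eta\sqrt n/K,\qquad v=v_n=\inf\{u:\Lambda(u)\le\lambda_n\},\qquad M=Q(v),\qquad q=N(v),
\]
where values at zero are read as limits. Then $v_n\downarrow0$, $\alpha(q)\le v$ and $qM\le\lambda_n$. Since $u<v_n$ implies $\lambda_n<\Lambda(u)$, summing a geometric series gives
\begin{equation}\label{summ}
\sum_n\sqrt n\int_0^{v_n}Q\,du\le\frac{CK}\eta\int_0^1\Lambda Q\,du<\infty.
\end{equation}
For $n<i\le2n$, let $\xi_i'$ be the centered version of $\max(-M,\min(\xi_i,M))$. Then $|\xi_i'|\le2M$, $Q_{\xi_i'}\le C(Q\wedge M)$ and $\E|\xi_i-\xi_i'|\le2\int_0^vQ\,du$.

Cut $(n+q,2n]$ into periods of length $Kq$ and an incomplete rest. Each period consists of a small block of length $q$ followed by a large block of length $(K-1)q$. A period contributes at most $2\eta\sqrt n$ to the sum of the $|\xi_i'|$. Hence, apart from a fixed initial segment, the indices up to $k$ that lie outside completed periods contribute at most $C\eta\sqrt k$. Their number is $O(\sqrt k)$.

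\emph{Coupling.} Let $U$ be the sum of the $\xi_i'$ over a block of length $\ell$. This block has distance greater than $q$ from all earlier blocks of the same type. Apply (T3) successively, with $\mathcal A$ generated by the observations up to the preceding block of that type and by the uniform variables already used. For each type we obtain independent copies $U^*$ of the block sums with
\[
\E|U-U^*|\le8\ell M\alpha(q)\le8\ell\int_0^vQ\,du.
\]
The absolute truncation and coupling errors on $(n,2n]$ thus have total expectation at most $Cn\int_0^{v_n}Q\,du$. By \eqref{summ}, their total up to time $k$ is $o(\sqrt k)$ a.s.

\emph{Embedding.} Apply (T5) to the large and to the small blocks. Let $T_k$ and $T_k'$ be the respective sums of the $\tau_s$ over the periods completed by time $k$. The third term in \eqref{emb} then has upper limit at most $C\eta$.

To control the $\tau_s$, expand $\E U^4$ and split each ordered quadruple of indices at its largest gap $d$. There are at most $3\ell(d+1)^2$ such quadruples for each $d$. A product of $s\le3$ factors has quantile function at most $Q_{\xi'_i}(u/s)^s$. So (T1) yields
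\[
\E U^4\le C\ell^2+C\ell\sum_{d<\ell}(d+1)^2\int_0^{\alpha(d)}(Q\wedge M)^4du\le C_Kq\Big(q+\int_0^1Q\,(\Lambda\wedge\lambda_n)^3du\Big).
\]
There are at most $2n/q$ blocks in $(n,2n]$. Also $q\le\sqrt n$ and $\sum_nn^{-1}(\Lambda\wedge\lambda_n)^3\le C\Lambda$. Hence the sum of $\E U^4/n^2$ over all blocks is finite. Kolmogorov's criterion and Kronecker's lemma give $T_k-\E T_k=o(k)$ and $T'_k-\E T'_k=o(k)$ a.s.

By (T1), the variance of $\sum(\xi_i-\xi_i')$ over a block is at most $C\ell\int_0^{v_n}NQ^2du=o(\ell)$. By the choice of $K$, the first two terms in \eqref{emb} therefore have upper limit at most $C\eta$, with $C$ independent of $\eta$ and $K$. This proves the lemma in case b).

In case c), run the same argument with the constant function $Q=\max(1,\|h_j\|_\infty)$ and with $\min(1,\delta(k))$ in place of $\alpha(k)$. The truncation then changes nothing, and Lemma~\ref{lem.coup} supplies the covariance bounds previously taken from (T1). Before applying (T3), replace each block by its conditional copy from the proof of Lemma~\ref{lem.coup}, taking the gap there equal to $q$. This preserves the law of $U$ and changes $U$ by at most $C\ell\delta(q)$ in $L^1$. As $q$ is nondecreasing in $n$, the $Z$-window of a block has distance at least $q/3$ from those of all earlier blocks of its type. So (T3) again gives an error of at most $C\ell\delta(q)\le C\ell v$.
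\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.reg}\,b) and c)]
Assumption~\ref{ass.y}(iii) is Lemma~\ref{lem.emb}. Together with Lemma~\ref{lem.approx}, it also gives the two marginal limits in (ii). For their independence, delete the last $q=\lfloor\sqrt m\rfloor$ summands of $A_m$, which changes $A_m$ by $o_P(1)$. In b), the joint law is then within $\beta(q)\to0$ of the product law. In c), Lemma~\ref{lem.coup} makes the two components independent at an $L^1$-cost of $O(\sqrt m\,\delta(q))=o(1)$.

By Lemma~\ref{lem.w}, part (i) follows once we show that
\begin{equation}\label{rem}
\sup_{k\ge1}\frac{\max_{l\le k}|R(m,l)|}{\sqrt k+k/\sqrt m}\stackrel P\to0.
\end{equation}
It suffices to let $k$ run through the powers of two.

\emph{Case b), independent samples.} First let $\{\tilde Y_i\}$ be an independent copy of $\{Y_i\}$, and let $m'\le m$. For $g\in L^1(F\otimes F)$, let $g^\circ$ be the remainder in its Hoeffding decomposition, and put
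\[
M_k(g)=\max_{l\le k}\Big|\sum_{i\le m'}\sum_{j\le l}g^\circ(\tilde Y_i,Y_j)\Big|.
\]
Clearly $\E M_k(g)\le4mk\,\E|g(Y,Y')|$. Conditionally on $\{\tilde Y_i\}$, apply Lemma~\ref{lem.kappa} to $f(y)=\sum_{i\le m'}(g(\tilde Y_i,y)-\E g(Y,y))$. Then apply it again, for fixed $y$, to bound $\E f(y)^2$. This gives
\[
\E M_k(g)^2\le Cmk\,\E\big[\kappa(Y)\kappa(Y')g^2(Y,Y')\big].
\]
Let $H(x,y)=\kappa(x)\kappa(y)|h(x,y)|$. Use the second moment bound for $h1_{\{H\le\lambda\}}$ and the first moment bound for $h1_{\{H>\lambda\}}$. With expectations taken under $F\otimes F$, we obtain
\begin{equation}\label{weak}
P(M_k(h)>\lambda)\le Cmk\lambda^{-4/3}e(\lambda),\qquad e(\lambda)=\lambda^{1/3}\E\big[|h|\min(1,H/\lambda)\big].
\end{equation}
The integrand in $e(\lambda)$ tends to zero as $\lambda\to\infty$ and is dominated by $|h|H^{1/3}$. For $p=4a/(3a-1)$ we have $\frac1{3a}+\frac4{3p}=1$, so H\"older's inequality gives
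\[
\E|h|H^{1/3}\le(\E\kappa(Y)^a)^{2/(3a)}(\E|h|^p)^{4/(3p)}<\infty.
\]
Hence $e(\lambda)\to0$. Take $\lambda=\epsilon m(\sqrt k+k/\sqrt m)$ in \eqref{weak}, write $t=k/m$, and sum over the powers of two. The result is at most
\[
C\epsilon^{-4/3}\sup_{\lambda\ge\epsilon m}e(\lambda)\sum_{k}\frac{t^{1/3}}{(1+\sqrt t)^{4/3}}.
\]
This tends to zero, because the last sum is bounded uniformly in $m$. So \eqref{rem} holds for two independent samples, with any $m'\le m$ historic observations.

\emph{Case b), general.} Fix $q$ and split the index pairs $i\le m<j$ into the three sets
\[
\{i\le m-q,\ j>m\},\qquad\{m-q<i\le m,\ j>m+q\},\qquad\{m-q<i\le m<j\le m+q\}.
\]
For each of the first two sets, the joint law of the two samples involved is within total variation distance $\beta(q)$ of the product law. The third set contributes at most $m^{-1}\sum|r(Y_i,Y_j)|$ to \eqref{rem}, and this finite sum has a law that does not depend on $m$. The probability that the supremum in \eqref{rem} exceeds $\epsilon$ thus has upper limit at most $2\beta(q)$. Now let $q\to\infty$.

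\emph{Case c).} Let $i,i'\le m<j,j'$ and $n=\max(|i-i'|,|j-j'|)$. If $n\ge1$, then the smallest or the largest of the four indices has distance at least $n$ from the other three. Decouple it by Lemma~\ref{lem.coup}. Since $r$ integrates to zero in each argument, $|\E r(Y_i,Y_j)r(Y_{i'},Y_{j'})|\le C\delta(n)$. This bound is trivial for $n=0$.

Let $J\subset(m,\infty)$ be an interval of $k$ indices. There are at most $Cmk\min(n+1,m,k)$ quadruples with $j,j'\in J$ and a given $n$. Therefore
\[
\E\Big(\sum_{i\le m}\sum_{j\in J}r(Y_i,Y_j)\Big)^2\le C(mk)^{3/2}\epsilon_m,\qquad\epsilon_m=\sum_{n\ge0}\min\Big(1,\frac{n+1}m\Big)^{1/2}\delta(n)\to0.
\]
For $k$ a power of two, decompose each partial sum into dyadic intervals. Then
\[
\Big\|\max_{l\le k}m|R(m,l)|\Big\|_2\le C\sum_{s\ge0}\big(2^s(mk2^{-s})^{3/2}\epsilon_m\big)^{1/2}\le C(mk)^{3/4}\epsilon_m^{1/2}.
\]
By Chebyshev's inequality, the $k$-th term in \eqref{rem} exceeds $\epsilon$ with probability at most $C\epsilon^{-2}\epsilon_m\sqrt t/(1+\sqrt t)^2$. Summing over the powers of two proves \eqref{rem}.
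\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.reg}\,a)]
Parts (ii) and (iii) of Assumption~\ref{ass.y} hold by Donsker's theorem and Lemma~\ref{lem.emb}. Under \eqref{tail} we have $\kappa=1$ and
\[
e(\lambda)\le\lambda^{1/3}\Big(\frac2\lambda\int_0^\lambda tP(|h|>t)\,dt+\int_\lambda^\infty P(|h|>t)\,dt\Big)\to0,
\]
so the preceding proof gives (i). In view of Theorem~\ref{th.null}, it remains to show that \eqref{crit} implies (i) and that the conclusion of that theorem implies \eqref{crit}.

Write $P^*,\E^*$ for probability and expectation given $Y_1,\ldots,Y_m$. Under $P^*$, the variables $\xi_k=r_m(Y_{m+k})$ are i.i.d.\ and centered, with partial sums $R(m,k)$. Let $\xi_k'$ and $\xi_k''$ be the centered versions of $\xi_k1_{\{|\xi_k|\le\sqrt m\}}$ and $\xi_k1_{\{|\xi_k|>\sqrt m\}}$, with partial sums $S_k'$ and $S_k''$. Put
\[
V_m=\E^*\xi_1^21_{\{|\xi_1|\le\sqrt m\}},\quad J_m(x)=\sqrt m\,\E^*|\xi_1|1_{\{|\xi_1|>x\sqrt m\}},\quad\nu_m(x)=mP^*(|\xi_1|>x\sqrt m).
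\]
Then $\Xi_m=V_m+J_m(1)$.

\emph{Sufficiency.} By (T5), $S_k'=W(T_k)$, where the $T_k$ have i.i.d.\ increments with mean at most $V_m$. The maximal ergodic inequality gives, for $\eta\in(0,1)$,
\[
P^*\Big(\sup_kT_k/k>\eta\Big)\le\frac{V_m}\eta,\qquad P^*\Big(\sup_k\sqrt m|S_k''|/k>\eta\Big)\le\frac{2J_m(1)}\eta.
\]
Outside these two events, the supremum in (i) is at most $\Omega_\eta(m^{-1/2}W(m\,\cdot))+\eta\sup_tt\rho(t)$. Thus (i) follows from \eqref{crit} and Lemma~\ref{lem.w}.

\emph{Necessity.} Assume the conclusion of Theorem~\ref{th.null} for $j=1$, $l_m=0$ and all admissible $\rho$. It also holds for the linear part $\Gamma-R$, which belongs to the kernel $h_1(x)+h_2(y)$. Use first a weight between $1_{(0,\tau]}$ and $1_{(0,2\tau]}$, and then $\rho(t)=(1+t)^{-1}$. Since $\xi_k=R(m,k)-R(m,k-1)$, we get
\begin{align}
\limsup_mP\Big(\max_{k\le\tau m}|\xi_k|>x\sqrt m\Big)&\le2P\Big(\sup_{t\le2\tau}|G(t)|\ge\frac x4\Big)=o(\tau)&&(\tau\to0),\label{nec1}\\
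\limsup_mP\Big(\sup_k\frac{|\xi_k|}{\sqrt m+k/\sqrt m}>\frac x4\Big)&\le2P\Big(\sup_{t>0}\frac{|G(t)|}{1+t}\ge\frac x{16}\Big)=o(1/x)&&(x\to\infty).\label{nec2}
\end{align}
A union of independent events whose probabilities sum to $s$ has probability at least $\frac12\min(1,s)$. For large $m$, the probability on the left of \eqref{nec1} is therefore at least $\frac\tau4\E\min(1,\nu_m(x))$. Hence $\nu_m(x)\stackrel P\to0$ for all $x>0$.

If $|\xi_1|>x\sqrt m$, then at least $2\sqrt m|\xi_1|/x$ integers $k\ge1$ satisfy $|\xi_1|>\frac x4(\sqrt m+k/\sqrt m)$. For $x\ge1$, the probability on the left of \eqref{nec2} is thus at least $\frac1{2x}\E\min(1,J_m(x))$. As $J_m(1)\le J_m(x)+x\nu_m(1)$, letting $m\to\infty$ and then $x\to\infty$ gives $J_m(1)\stackrel P\to0$.

It remains to treat $V_m$. The law of large numbers in $L^1$ and dominated convergence give $\E|\xi_1|=\int\E|r_m(y)|\,dF(y)\to0$. For every $c>0$,
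\[
\E^*|h_2(Y_{m+1})\xi_1|1_{\{|\xi_1|\le\sqrt m\}}\le c\,\E^*|\xi_1|+\|h_21_{\{|h_2|>c\}}\|_{L^2(F)}\sqrt{V_m}.
\]
So the conditional variance $s_m^2$ of $h_2(Y_{m+1})+\xi_1'$ satisfies $s_m^2\ge\sigma_2^2+V_m/2-o_P(1)$.

Fix $\tau\in(0,1)$. Since $J_m(1)\stackrel P\to0$, we have $S''_{\lfloor\tau m\rfloor}=o_P(\sqrt m)$. Since $\nu_m(x)\stackrel P\to0$ for all $x$, the variables $h_2(Y_{m+k})+\xi_k'$ satisfy the conditional Lindeberg condition in probability. The conditional law of $m^{-1/2}\Gamma(m,\lfloor\tau m\rfloor)$ is therefore within Kolmogorov distance $o_P(1)$ of a normal law with variance $\tau s_m^2$. Whatever its mean, it follows that
\[
P\big(|\Gamma(m,\lfloor\tau m\rfloor)|\le\sqrt{\tau m}\big)\le P\big((\sigma_2^2+V_m/2)\mathcal N^2\le1\big)+o(1),
\]
where $\mathcal N$ is standard normal and independent of $V_m$.

Now apply the assumed convergence to weights $\rho\le1$ that equal one near $\tau$ and whose supports shrink to $\tau$. This shows that the left side has lower limit at least $P(|G(\tau)|<\sqrt\tau)$. As $\tau\to0$, that probability tends to $P(\sigma_2^2\mathcal N^2\le1)$. This forces $V_m\stackrel P\to0$.
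\end{proof}

\subsection{Proofs of Section~\ref{sec.opt}}
\begin{proof}[Proof of Theorem~\ref{th.opt}]
In all three examples $Y_i=(\varepsilon_i,U_i)$, where the $\varepsilon_i$ are i.i.d.\ symmetric signs independent of $\{U_i\}$. The kernel is $h((e,u),(e',u'))=e-e'+r$ with $r$ specified below. In each case $\theta=0$, $h_1=e$ and $h_2=-e'$.

a) Let $\xi$ have the prescribed law. Take $U_i$ i.i.d.\ uniform on $[0,1)$ and $r=ee'Q_\xi(u+u'\bmod1)$, with $Q_\xi(0)$ read as zero. Suppose the conclusion of Theorem~\ref{th.null} holds. By Theorem~\ref{th.reg}\,a), $mR(m,m)=o_P(m^{3/2})$.

Given $\{U_i\}$, this is a bilinear form in two independent sets of signs. With probability at least $1/4$, its modulus is at least the largest modulus of a coefficient; to see this, condition on all signs but one, once in each set. So $\max_{i\le m<j\le2m}|r(Y_i,Y_j)|=o_P(m^{3/2})$.

The $m^2$ variables $|r(Y_i,Y_j)|$ are pairwise independent and distributed as $|\xi|$. By the second moment method, their maximum exceeds $m^{3/2}$ with probability at least $\mu_m/(1+\mu_m)$, where $\mu_m=m^2P(|\xi|>m^{3/2})$. Hence $\mu_m\to0$. This gives $t^{4/3}P(|\xi|>t)\to0$, a contradiction.

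b) Choose $a'>a$ and $s$ with $(3a'-1)/4<s<a'/p$. Let $\zeta_{n,i}$, $n\ge1$, $i\in\mathbb Z$, be independent and symmetric with values in $\{0,\pm1\}$ and $P(\zeta_{n,i}\neq0)=2^{-n(1+a')}$. Put
\[
U_i=\sum_{n\ge1}2^{ns}\sum_{0\le l<2^n}\zeta_{n,i-l},\qquad r=uu'.
\]
The inner sum is an integer with variance $2^{-na'}$, and $p<2$. So $\|U_0\|_p\le\sum_n2^{n(s-a'/p)}<\infty$, and $\E|h(Y,Y')|^p<\infty$.

Outside an event of probability at most $\sum_{2^n>k}2^{-na'}$, the sequence $\{U_i\}_{i\ge k}$ is unchanged if all $\zeta_{n,i}$ with $i\le0$ are set to zero. Therefore $\beta(k)=O(k^{-a'})$, and $\sum k^{a-1}\beta(k)<\infty$.

Let $n$ be maximal with $2^{n(1+a')}\le m$. With probability bounded away from zero, $\zeta_{n,i}\neq0$ for some $i\in[1,m/2]$ and also for some $i\in(m,3m/2]$. Each of these two variables enters just one of the two factors in
\[
mR(m,m)=\Big(\sum_{i=1}^mU_i\Big)\Big(\sum_{j=m+1}^{2m}U_j\Big),
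\]
and it does so with coefficient $2^{n(s+1)}$. Condition on everything except these two signs. With probability at least $1/4$,
\[
m|R(m,m)|\ge2^{2n(s+1)}\ge C^{-1}m^{2(s+1)/(1+a')}.
\]
The exponent exceeds $3/2$, while the linear part of $\Gamma(m,m)$ is $O_P(\sqrt m)$. So $D_{m,1}$ is not bounded in probability for $\rho(t)=(1+t)^{-1}$.

c) Let $U_i=(U_{n,i})_{n\ge1}$ consist of independent stationary Gaussian AR(1) processes with variance one and coefficient $1/2$. For each coordinate, the maximal correlation between past and future at lag $k$ is $2^{-k}$. By the Cs\'aki--Fischer theorem (see \cite{Brad05}), the same holds for the whole sequence, so $\alpha(k)\le2^{-k}$.

Let $r$ be the indicator of $\limsup_NN^{-1}\sum_{n\le N}u_nu_n'>0$. By the law of large numbers, $r(Y,Y')=0$ a.s., whereas $r(Y_i,Y_j)=1$ a.s.\ for all $i,j$. Thus $R(m,k)=k$, and $D_{m,1}\stackrel P\to\infty$ for $\rho(t)=(1+t)^{-1}$.
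\end{proof}

\end{document}
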